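\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbf B}
\newcommand{\FF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\iprod}[2]{\left\langle #1,#2\right\rangle}

\title[A polynomial colorful B\'ar\'any--Katchalski--Pach theorem]
{Proof of a colorful B\'ar\'any--Katchalski--Pach theorem with a polynomial bound}
\author{Claude}
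\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ivanov and Nasz\'odi \cite{IN26} showed that if every rainbow intersection of
$2d$ finite families of convex sets in $\R^d$ has diameter at least one, then
the intersection of one of the families has diameter at least some
$\delta(d)>0$. They obtained $\delta(d)\geq d^{-O(d)}$ and predicted a
polynomial bound. We prove $\delta(d)\geq cd^{-7}$. We obtain the same bound in
the colorful quantitative Steinitz theorem.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

\begin{thm}\label{thm:main}
Let $\FF_1,\ldots,\FF_{2d}$ be finite families of closed convex sets in $\R^d$
such that each $K_l=\cap\FF_l$ is bounded and has non-empty interior. Then there
are sets $F_1\in\FF_1,\ldots,F_{2d}\in\FF_{2d}$ and an index $k$ such that
$F_1\cap\ldots\cap F_{2d}$ is contained in a translate of $Cd^7K_k$.
\end{thm}

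Throughout, $d\geq2$, and $C>0$ is an absolute constant, not necessarily the
same in different statements. A choice of one member from each family is called
\emph{rainbow}. The theorem has the following consequences.

\begin{cor}\label{cor:diam}
Let $\FF_1,\ldots,\FF_{2d}$ be finite non-empty families of convex sets in
$\R^d$. If the intersection of every rainbow choice has diameter at least one,
then some $\cap\FF_k$ has diameter at least $1/(Cd^7)$.
\end{cor}

\begin{cor}\label{cor:steinitz}
If the convex hull of each of the sets $X_1,\ldots,X_{2d}\subset\R^d$ contains
the Euclidean unit ball $\B$, then there are points $x_l\in X_l$ with
$\frac{1}{Cd^7}\B\subset\conv\{x_1,\ldots,x_{2d}\}$.
\end{cor}

For a single family or set, statements of this kind go back to B\'ar\'any,
Katchalski and Pach \cite{BKP82}, and polynomial bounds are known, see
\cite{AAK23,IN24}. With $2d$ colors, the best earlier bounds known to us are
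superexponentially small. They are $(2d)^{-2d}/(2d^2)$ in
Corollary~\ref{cor:diam}, due to Ivanov and Nasz\'odi \cite[Theorem~1]{IN26}, and
$(\pi/e^2)d^{-2d-2}$ in Corollary~\ref{cor:steinitz}, due to De Loera, La Haye,
Rolnick and Sober\'on \cite[Lemma~2.6]{DLRS17}. The problem of making the first
of these polynomial is raised in \cite{IN26}. For the volume, a theorem with
$2d$ colors and the bound $d^{-O(d^2)}$ was proved by Ivanov \cite{Iv26}. Even
when all colors coincide, $2d$ cannot be decreased, and the exponent $7$ cannot
be replaced by a number below $1/2$, see \cite{BKP82,IN24}. We do not claim that
$7$ is best possible.

Our plan is that of Nasz\'odi's proof \cite{Na16} of the volume conjecture of
B\'ar\'any, Katchalski and Pach. One keeps only the half-spaces given by John's
theorem, finds $d$ normal vectors that span a fat cone, and spends $d$ more on
the ray opposite to an inner point of that cone. In the colorful setting there
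are $2d$ unrelated John ellipsoids, and one has to decide which colors build the
cone and which ones the opposite ray. This is done in Lemma~\ref{lem:split}. The
vectors themselves will be chosen at random.

We write $o$ for the origin, $[n]=\{1,\ldots,n\}$, $K^*$ for the polar of $K$,
and $h_K$ for its support function. By $\pos(v_1,\ldots,v_n)$ we mean the set of
linear combinations of $v_1,\ldots,v_n$ with \emph{strictly} positive
coefficients. We need the following half of John's theorem \cite{Jo48} (see also
\cite{Ba97}).

\begin{lem}[John's theorem]\label{lem:john}
If $\B$ is the largest volume ellipsoid in a convex body $K\subset\R^d$, then
there are unit vectors $w_i$ on the boundary of $K$ and weights $c_i>0$,
$i\in[m]$, with
\begin{equation}\label{eq:john}
 \sum_i c_iw_i=o,\qquad \sum_i c_i=d,\qquad
 \sum_i c_i\iprod{w_i}{y}w_i=y\quad\text{for all }y\in\R^d.
\end{equation}
\end{lem}

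\begin{defn}
A \emph{balanced system} is a finite non-empty list $U$ of vectors in $\R^d$
whose sum is $o$. Equal entries of a list are counted separately. We call $U$
\emph{spanning} if it spans $\R^d$, and we put $Z(U)=\sum_{u\in U}[o,u]$. For
balanced systems $U_1,\ldots,U_d$ and $x\in\R^d$, let
\[
 M_x(U_1,\ldots,U_d)=\sum_{v_1\in U_1,\ldots,v_d\in U_d}
 |\det(v_1,\ldots,v_d)|\cdot\one\{x\in\pos(v_1,\ldots,v_d)\}.
\]
A point is \emph{generic} for some systems if it is not in the linear span of
fewer than $d$ of their vectors.
\end{defn}

The zonotope $Z(U)$ is symmetric about $o$, since
\begin{equation}\label{eq:support}
 h_{Z(U)}(y)=\sum_{u\in U}\max\{\iprod uy,0\}=\frac12\sum_{u\in U}|\iprod uy|.
\end{equation}

\begin{lem}\label{lem:M}
The following hold for arbitrary balanced systems.
\begin{enumerate}
\item[(i)] $M_x(U_1,\ldots,U_d)$ has the same value $M(U_1,\ldots,U_d)$ for all
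generic $x$.
\item[(ii)] The function $N(y)=M(U_1,\ldots,U_{d-1},(y,-y))$ is a seminorm, and
\[
 N(y)\leq M(U_1,\ldots,U_{d-1},V)\quad\text{whenever }y\in Z(V).
\]
\item[(iii)] The numbers $p_{ij}=M(U_1,\ldots,U_{d-2},V_i,V_j)^{1/2}$, where
$i,j\in[4]$, satisfy
\[
 p_{12}p_{34}\leq p_{13}p_{24}+p_{14}p_{23}.
\]
\end{enumerate}
\end{lem}

Part (i) is due to Ivanov \cite{Iv26}. That paper also splits the colors into
two groups, and uses an identity for balanced systems to deal with the different
centers, as we do in \eqref{eq:mean}. The interpretation of $M$ as a mixed
volume, and the use of the Alexandrov--Fenchel inequality to balance colors,
appear for systems of three vectors in the algorithmic paper \cite{ET26}. Part
(iii) is an instance of a known inequality for Lorentzian polynomials, see
\cite{BHKL25}. We prove all of Lemma~\ref{lem:M} in Section~\ref{sec:M}.

The function $M$ is symmetric, and positively homogeneous of degree one in each
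argument. It is positive on spanning systems: by (ii), it does not increase when
we replace, one at a time, each $U_i$ by $(\varepsilon e_i,-\varepsilon e_i)$,
where $e_1,\ldots,e_d$ is a basis and $\varepsilon>0$ is small.

Given systems $U_1,\ldots,U_{2d}$ and a list $S$ of $d$ indices, we write $M(S)$
for the value of $M$ on the systems listed in $S$. The list $S-l+k$ is obtained
by replacing $l$ with $k$; it may contain $k$ twice. The next lemma, proved in
Section~\ref{sec:split}, is our main tool.

\begin{lem}\label{lem:split}
Let $U_1,\ldots,U_{2d}$ be spanning balanced systems in $\R^d$, and let
$D=2^{32}d$. One can multiply each system by a positive number, and partition
$[2d]$ into two $d$-element sets $S_1,S_2$, so that
\begin{equation}\label{eq:split}
 M(S-l+k)\leq D\cdot M(S)\qquad
 \text{for all }S\in\{S_1,S_2\},\ l\in S,\ k\in[2d].
\end{equation}
\end{lem}

\section{Proof of Theorem~\ref{thm:main}}

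We deduce the theorem from a statement about half-spaces.

\begin{claim}\label{claim:half}
Let $U_1,\ldots,U_{2d}$ be spanning balanced systems of non-zero vectors. Let a
real number $\beta(u)$, its \emph{height}, be assigned to each of their entries
$u$, and assume that $\beta_l=\sum_{u\in U_l}\beta(u)>0$ for all $l$. Then there
are vectors $v_l\in U_l$ and an index $k$ such that any two points $y,y'$ of
\[
 P=\{y\in\R^d:\iprod{v_l}{y}\leq\beta(v_l)\text{ for all }l\in[2d]\}
\]
satisfy $h_{Z(U_k)}(y-y')\leq 18d^4D^2\beta_k$.
\end{claim}

Let $z_l+A_l\B$ be the largest volume ellipsoid in $K_l$, where $A_l$ is
positive definite. Apply Lemma~\ref{lem:john} to $A_l^{-1}(K_l-z_l)$, and let
$U_l$ consist of the vectors $u_i=c_iA_l^{-1}w_i$, with heights
$\beta(u_i)=c_i+\iprod{u_i}{z_l}$. By \eqref{eq:john} and \eqref{eq:support},
$U_l$ is a spanning balanced system, $\beta_l=d$, and
\begin{equation}\label{eq:ellipsoid}
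 h_{Z(U_l)}(y)=\frac12\sum_i c_i\left|\iprod{w_i}{A_l^{-1}y}\right|
 \geq\frac12|A_l^{-1}y|.
\end{equation}
As $\FF_l$ is finite, the point $z_l+A_lw_i$ is on the boundary of some member
of $\FF_l$. This member contains the ellipsoid, and hence it lies in the tangent
half-space $\{y:\iprod{u_i}{y}\leq\beta(u_i)\}$. Thus, the set $P$ given by
Claim~\ref{claim:half} contains a rainbow intersection. By \eqref{eq:ellipsoid},
$P$ lies in a translate of $36d^5D^2A_k\B$, and Theorem~\ref{thm:main} follows.
In the rest of this section, we prove the claim.

\medskip
We may assume that no vector of any system is in the span of fewer than $d$
vectors of the other systems. Indeed, the systems $G_lU_l$ have this property
for almost all linear maps $G_1,\ldots,G_{2d}$. Choose such maps within distance
$1/n^2$ of the identity, add $1/n$ to each height, and apply the claim. Along a
subsequence, the selected entries and $k$ do not depend on $n$. Any two points
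of the corresponding unperturbed set $P$ belong to the perturbed one for large
$n$, so the inequality passes to the limit.

The claim is not affected if a system and its heights are multiplied by the same
positive number. So we may assume that \eqref{eq:split} holds, and we then fix
$k$ for which $\beta_k$ is the largest. Consider the $o$-symmetric convex body
\[
 W=\conv\big(Z(U_1)\cup\ldots\cup Z(U_{2d})\big).
\]
Neither the claim nor \eqref{eq:split} is affected by applying one invertible
linear map to all systems. So we may also assume that $\B$ is the largest volume
ellipsoid in $W^*$. Then $W\subset\B$. From now on, $w_i$ and $c_i$ are those
given by Lemma~\ref{lem:john} for $W^*$. The tangent hyperplane of $\B$ at $w_i$
supports $W^*$, that is, $w_i\in W$.

For $S\in\{S_1,S_2\}$ and $l\in S$, let $N_l(y)=M(S-l,(y,-y))/M(S)$. By
Lemma~\ref{lem:M}(ii) and \eqref{eq:split}, this seminorm is at most $D$ on each
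$Z(U_j)$, and hence on $W$. In particular,
\begin{equation}\label{eq:Nl}
 N_l(w_i)\leq D\qquad\text{for all }l\text{ and }i.
\end{equation}
Let $\Sigma_l$ be the set of all choices $\sigma$ of one vector from each of the
$d-1$ systems in $S-l$. For $\sigma\in\Sigma_l$, define the non-zero vector
$n_\sigma$ by $\iprod{n_\sigma}{y}=\det(\sigma,y)$.

\medskip
Now we make the random choice. Let $x$ be a standard Gaussian vector in $\R^d$.
Given $x$, pick a tuple $(v_l)_{l\in S_1}$ with $v_l\in U_l$ and
$x\in\pos(v_l:l\in S_1)$, each such tuple having probability
$|\det(v_l:l\in S_1)|/M(S_1)$. By Lemma~\ref{lem:M}(i), these probabilities add
up to one almost surely. Pick $(v_l)_{l\in S_2}$ in the same way, with $-x$ in
place of $x$. There are unique $s_1,\ldots,s_{2d}>0$ with
\[
 x=\sum_{l\in S_1}s_lv_l\qquad\text{and}\qquad -x=\sum_{l\in S_2}s_lv_l.
\]
Put $\Phi=\sum_{l=1}^{2d}s_l\beta(v_l)$ and $\xi_l(y)=\beta(v_l)-\iprod{v_l}{y}$.
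Then
\begin{equation}\label{eq:slack}
 \sum_{l=1}^{2d}s_l\xi_l(y)=\Phi\qquad\text{for all }y\in\R^d.
\end{equation}
If $\Phi<0$ for some outcome, then the corresponding $P$ is empty, and the claim
holds. So we assume that $\Phi\geq0$ always.

First, we show that $\Phi$ is usually small. Let $l\in S$ and $u\in U_l$. By
Cramer's rule, and since $x$ and $-x$ have the same distribution,
\[
 \E\big(s_l\one\{v_l=u\}\big)=\frac1{M(S)}\,\E\sum_{\sigma\in\Sigma_l}
 |\det(\sigma,x)|\cdot\one\{x\in\pos(\sigma,u)\}.
\]
Observe that $x\in\pos(\sigma,u)$ if and only if $-u\in\pos(\sigma,-x)$.
Averaging the right hand side with the same expression for $-x$, we obtain
\begin{equation}\label{eq:mean}
 \E\big(s_l\one\{v_l=u\}\big)=\frac{\E M_{-u}(S-l,(x,-x))}{2M(S)}
 =\frac12\,\E N_l(x).
\end{equation}
The last step is valid because, by our general position assumption, $-u$ is
almost surely generic for the systems in $S-l$ together with $(x,-x)$. The value
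in \eqref{eq:mean} does not depend on $u$, so only the total height of each
system enters $\E\Phi$. By \eqref{eq:john} and \eqref{eq:Nl}, we have
$\E N_l(x)\leq D\sum_ic_i\E|\iprod{w_i}{x}|\leq dD$. Therefore,
\[
 \E\Phi=\frac12\sum_{l=1}^{2d}\beta_l\,\E N_l(x)\leq d^2D\beta_k,
\]
and Markov's inequality gives
\begin{equation}\label{eq:markov}
 \PP\big(\Phi>3d^2D\beta_k\big)\leq\frac13.
\end{equation}

Second, we show that $x$ is usually deep in the cone $Q=\pos(v_l:l\in S_1)$. Let
$l\in S_1$. For $\sigma\in\Sigma_l$, denote by $\gamma(\sigma)$ the standard
Gaussian measure of $\pos\sigma$ in the hyperplane $\spann\sigma$. If $w$ is a
unit vector, then the orthogonal projection of $\spann\sigma$ to $w^\perp$
multiplies $(d-1)$-volumes by $|\iprod{n_\sigma}{w}|/|n_\sigma|$, and it does
not increase lengths. Hence,
$\PP(x\in\pos\sigma+\R w)\geq\gamma(\sigma)|\iprod{n_\sigma}{w}|/|n_\sigma|$.
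Taking the expectation of $M_x(S_1-l,(w,-w))$, we get
\[
 M(S_1)N_l(w)=\sum_{\sigma\in\Sigma_l}|\iprod{n_\sigma}{w}|\,
 \PP(x\in\pos\sigma+\R w)
 \geq\sum_{\sigma\in\Sigma_l}\frac{\iprod{n_\sigma}{w}^2}{|n_\sigma|}\,
 \gamma(\sigma).
\]
Substitute $w=w_i$, multiply by $c_i$, and sum over $i$. By \eqref{eq:john} and
\eqref{eq:Nl},
\begin{equation}\label{eq:walls}
 \sum_{\sigma\in\Sigma_l}|n_\sigma|\gamma(\sigma)\leq dD\cdot M(S_1).
\end{equation}

Let $\eta=1/(3d^2D)$, and let $\rho$ be the distance of $x$ from the boundary of
$Q$. The ball $x+\rho\B$ touches a facet of the closure of $Q$, say the one
spanned by $\sigma=(v_j)_{j\in S_1-l}$. So if $\rho<\eta$, then $x$ lies in the
right prism of height $\eta$ erected over this facet on the side of $v_l$. The
Gaussian measure of this prism is at most
$\eta\gamma(\sigma)/\sqrt{2\pi}\leq\eta\gamma(\sigma)/2$. We sum over all cones
and their facets, and use \eqref{eq:support}, the inclusion $Z(U_l)\subset\B$,
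and \eqref{eq:walls}:
\begin{equation}\label{eq:deep}
\begin{split}
 \PP(\rho<\eta)&\leq\sum_{l\in S_1}\sum_{\sigma\in\Sigma_l}\sum_{u\in U_l}
 \frac{|\iprod{n_\sigma}{u}|}{M(S_1)}\cdot\frac{\eta\gamma(\sigma)}2\\
 &\leq\frac{\eta}{M(S_1)}\sum_{l\in S_1}\sum_{\sigma\in\Sigma_l}
 |n_\sigma|\gamma(\sigma)\leq\eta d^2D=\frac13.
\end{split}
\end{equation}

By \eqref{eq:markov} and \eqref{eq:deep}, there is an outcome with
$\Phi\leq3d^2D\beta_k$ and $\rho\geq\eta$. Fix it, and let $y,y'\in P$. For a
unit vector $\theta$, write $\eta\theta=\sum_{l\in S_1}\alpha_lv_l$. Both points
$x\pm\eta\theta$ are in the closure of $Q$, so $|\alpha_l|\leq s_l$. Since each
$\xi_l$ is non-negative on $P$, \eqref{eq:slack} yields
\[
 \eta\iprod{\theta}{y-y'}=\sum_{l\in S_1}\alpha_l\big(\xi_l(y')-\xi_l(y)\big)
 \leq2\Phi.
\]
As $Z(U_k)\subset\B$, we conclude that
$h_{Z(U_k)}(y-y')\leq|y-y'|\leq2\Phi/\eta\leq18d^4D^2\beta_k$. This proves
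Claim~\ref{claim:half}, and with it Theorem~\ref{thm:main}.

\section{Proof of Lemma~\ref{lem:split}}\label{sec:split}

We take an extremal partition and test it by exchanges along short cycles. For
determinants, this method is due to Brown, Laddha, Pittu, Singh and Tetali
\cite{BLPST22}. Write $p(S)=M(S)^{1/2}>0$. We begin with an analogue of
Ostrowski's lower bound for a diagonally dominant determinant.

\begin{claim}\label{claim:dominant}
Let $S\subset[2d]$ have $d$ elements, let $a_1,\ldots,a_n\in S$ and
$b_1,\ldots,b_n\in[2d]\setminus S$ be distinct, and put
$r_{ij}=p(S-a_i+b_j)/p(S)$. If $r_{ii}-\sum_{j\neq i}r_{ij}\geq\delta>0$ for all
$i$, then
\[
 p(S-a_1-\ldots-a_n+b_1+\ldots+b_n)\geq\delta^np(S).
\]
\end{claim}

To see this, let $S'=S-a_n+b_n$. Then $p(S')=r_{nn}p(S)\geq\delta p(S)$, which
settles the case $n=1$. For $i,j<n$, put $r'_{ij}=p(S'-a_i+b_j)/p(S')$. Apply
Lemma~\ref{lem:M}(iii) to the $d-2$ systems in $S-a_i-a_n$ and the four systems
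with indices $a_i,a_n,b_j,b_n$. After division by $p(S)^2$, the three products
in it are $r'_{ij}r_{nn}$, $r_{ij}r_{nn}$ and $r_{in}r_{nj}$. Each of them is at
most the sum of the other two, so $|r'_{ij}-r_{ij}|\leq r_{in}r_{nj}/r_{nn}$.
Since $\sum_{j<n}r_{nj}\leq r_{nn}$, it follows that
\[
 r'_{ii}-\sum_{j\neq i,n}r'_{ij}\geq r_{ii}-\sum_{j\neq i,n}r_{ij}-r_{in}
 \geq\delta\qquad\text{for all }i<n.
\]
Claim~\ref{claim:dominant} follows by induction on $n$.

\medskip
Choose a partition of $[2d]$ into $d$-element sets $S_1,S_2$ for which
$p(S_1)p(S_2)$ is maximal. Consider the complete directed graph on $[2d]$, with
loops, and give the edge from $l$ to $k$ the weight
\[
 r(l,k)=\frac{p(S-l+k)}{p(S)},\qquad\text{where $S$ is the part containing $l$.}
\]
The \emph{weight} of a walk is the product of the weights of its edges.
Multiplying each $U_l$ by $t_l>0$ multiplies $r(l,k)$ by $\sqrt{t_k/t_l}$, and
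multiplies $p(S_1)p(S_2)$ by a factor that is the same for all partitions. So it
changes neither the weights of closed walks, nor the maximality of our partition.

\begin{claim}\label{claim:cycle}
A cycle on $2n$ distinct vertices that alternates between $S_1$ and $S_2$ has
weight at most $f(n)=2^{-25}(2^{32}n)^n$.
\end{claim}

Suppose not, and let $a_1\to b_1\to a_2\to\ldots\to a_n\to b_n\to a_1$, where
$a_i\in S_1$ and $b_i\in S_2$, be a counterexample with the smallest $n$. After
rescaling the systems, we may assume that all its edges have the same weight
$R$. Then $R^{2n}>f(n)$. In particular, $R^2>2^7$, so $R>9$.

Fix a vertex of the cycle. Apart from its edge in the cycle, it sends $n-1$
edges to those vertices of the cycle that lie in the other part. Each of these
edges, together with an arc of the cycle, forms an alternating cycle on $2q$
vertices, and each $q\in[n-1]$ occurs exactly once. By the minimality of $n$, the
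weight of such an edge is at most
\[
 \frac{f(q)}{R^{2q-1}}\leq R\,\frac{f(q)}{f(n)^{q/n}}
 =R\cdot2^{-25j/n}\left(\frac qn\right)^q,\qquad\text{where }j=n-q.
\]
If $j\leq n/5$, then $(q/n)^q\leq e^{-jq/n}\leq e^{-4j/5}$. If $j>n/5$, then we
use $2^{-25j/n}\leq2^{-5}$ and $(q/n)^q\leq2^{-\min\{q,j\}}$. The last
inequality is clear for $q\leq j$, and for $j\leq q$ it follows from
$1+j/q\geq2^{j/q}$. Thus, the weights of these $n-1$ edges add up to at most
\[
 R\left(\frac1{e^{4/5}-1}+\frac2{2^5}\right)<\frac89R.
\]

Therefore, Claim~\ref{claim:dominant} applies with $\delta=R/9>1$ to the
replacement of $a_1,\ldots,a_n$ by $b_1,\ldots,b_n$ in $S_1$, and also to the
replacement of $b_1,\ldots,b_n$ by $a_2,\ldots,a_n,a_1$ in $S_2$. The two new
sets form a partition of $[2d]$, and $p$ has increased on both. This
contradiction proves Claim~\ref{claim:cycle}.

\medskip
If $l$ and $k$ are in the same part $S$, and $j$ is arbitrary, then
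\begin{equation}\label{eq:shortcut}
 r(l,k)r(k,j)\leq2r(l,j).
\end{equation}
For $l=k$ this holds because $r(l,l)=1$. Otherwise, it is Lemma~\ref{lem:M}(iii)
for the systems in $S-l-k$ and $(V_1,V_2,V_3,V_4)=(U_k,U_k,U_l,U_j)$.

We deduce by induction on $m$ that a closed walk with $m$ edges has weight at
most $D^{m/2}$. A loop has weight one. If a longer closed walk has an edge
within a part, then we shorten it by \eqref{eq:shortcut} and use $2\leq\sqrt D$.
If it repeats a vertex, then it splits into two shorter closed walks. In the
remaining case, it is an alternating cycle with $m=2n\leq2d$, and its weight is
at most $f(n)\leq D^n$.

Finally, let $t_l$ be the maximum of $\omega^2D^{-m}$ over all walks starting at
$l$, where $\omega$ is the weight of the walk and $m\geq0$ is its number of
edges. The maximum exists, since deleting a closed subwalk does not decrease this
quantity. For all $l$ and $k$, we have $t_l\geq r(l,k)^2D^{-1}t_k$. This is
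exactly \eqref{eq:split} for the systems $t_lU_l$, and Lemma~\ref{lem:split} is
proved.

\section{Proof of Lemma~\ref{lem:M}}\label{sec:M}

We use two facts about mixed volumes of non-empty compact convex sets in $\R^n$,
see \cite[Sections~5.1 and~7.3]{Sc14}. First, the volume of $\sum_lt_lP_l$ is a
homogeneous polynomial of degree $n$ in the variables $t_l\geq0$, in which the
coefficient of $\prod_lt_l^{m_l}/m_l!$ is $n!$ times the mixed volume where each
$P_l$ is taken $m_l$ times. Second, the Alexandrov--Fenchel inequality
\[
 \mathrm V(P,P',\mathcal C)^2\geq
 \mathrm V(P,P,\mathcal C)\,\mathrm V(P',P',\mathcal C)
\]
holds for every list $\mathcal C$ of $n-2$ such sets.

Let $U_1,\ldots,U_r$ be balanced systems, where $r\geq d$. We may assume that
together they span $\R^d$, as otherwise all determinants vanish. Write
$U_l=(u_j)_{j\in J_l}$ with disjoint index sets $J_l$ of size $n_l+1$, and let
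$J$ be their union. Appending zero vectors changes nothing, so we may assume that
$n_l>d$. Let
\[
 H=\Big\{b\in\R^J:\sum_{j\in J_l}b_j=0\text{ for all }l\Big\},\qquad
 Ly=(\iprod{u_j}{y})_{j\in J}.
\]
Then $L$ maps $\R^d$ injectively into $H$. Let $\pi$ be the quotient map of
$\R^J$ by $L(\R^d)$, and let $n=\dim\pi H=\sum_ln_l-d$. We measure volume in $H$,
and in its translates, by deleting one coordinate from each $J_l$. The result
does not depend on the deleted coordinates. We normalize the volume in $\pi H$ by
$\vol(\pi Y)=\vol(Y+L[0,1]^d)$ for sets $Y$ that lie in a complement of
$L(\R^d)$ in $H$.

Let $\Delta_l\subset\R^J$ be the simplex whose vertices are the standard basis
vectors indexed by $J_l$. For $t_1,\ldots,t_r>0$, consider
\[
 \Delta=\sum_lt_l\Delta_l=
 \Big\{b\in\R^J:b\geq0,\ \sum_{j\in J_l}b_j=t_l\text{ for all }l\Big\}.
\]
Fix a point $x$ that is generic for $U_1,\ldots,U_r$. Call a $d$-element set
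$T\subset J$ \emph{good} if $x\in\pos(u_j:j\in T)$. In this case
$(u_j)_{j\in T}$ is a basis, and we put
$\Delta_T=\{b\in\Delta:b_j=0\text{ for }j\in T\}$.

Given $b\in\Delta$, minimize $\iprod xy$ on the polytope $\{y:b+Ly\geq0\}$. A
point $y$ of this polytope is optimal if and only if $x$ is a non-negative
combination of the vectors $u_j$ with $(b+Ly)_j=0$. By Carath\'eodory's theorem
and the genericity of $x$, this means that $b+Ly\in\Delta_T$ for some good $T$.
The optimal point is then unique, because $x$ is a strictly positive combination
of the basis $(u_j)_{j\in T}$. Hence, $\pi$ maps the union of the faces
$\Delta_T$ bijectively onto $\pi\Delta$. These faces are $n$-dimensional, and
their pairwise intersections have smaller dimension.

To compute $\vol(\pi\Delta_T)=\vol(\Delta_T+L[0,1]^d)$, delete from each $J_l$ a
coordinate outside $T$. What remains is $T$ and $n$ other coordinates. In the
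latter, $\Delta_T$ is a product of standard simplices of dimensions
$m_l(T)=n_l-|T\cap J_l|$, dilated by the factors $t_l$. The coordinates in $T$
vanish on $\Delta_T$, and in them $L$ has determinant $\det(u_j:j\in T)$. Thus,
\[
 \vol\Big(\sum_lt_l\,\pi\Delta_l\Big)=\sum_{T\text{ good}}|\det(u_j:j\in T)|
 \prod_l\frac{t_l^{m_l(T)}}{m_l(T)!}.
\]
Comparing coefficients, we obtain the following for every $d$-element set
$S\subset[r]$:
\begin{equation}\label{eq:mixed}
 M_x(U_l:l\in S)=n!\,\mathrm V\big(\pi\Delta_1[m_1],\ldots,\pi\Delta_r[m_r]\big),
 \qquad m_l=n_l-\one\{l\in S\},
\end{equation}
where $[m_l]$ indicates the multiplicity. The right hand side does not involve
$x$, so the case $r=d$ gives (i).

\medskip
For (iii), take $r=d+2$ and the systems $U_1,\ldots,U_{d-2},V_1,\ldots,V_4$. Let
$\mathcal C$ be the list in which each $\pi\Delta_l$ occurs $n_l-1$ times. It
has $n-2$ members. Let $P_1,\ldots,P_4$ be the sets $\pi\Delta_l$ that belong to
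$V_1,\ldots,V_4$, and let $q$ be the symmetric bilinear form on $\R^4$ with the
non-negative entries $q_{ij}=n!\,\mathrm V(P_i,P_j,\mathcal C)$. By
\eqref{eq:mixed}, $q_{ij}=p_{kl}^2$ whenever $\{i,j,k,l\}=[4]$.

Let $e=(1,1,1,1)$. We may assume that $q(e,e)>0$, as otherwise all entries are
zero. The Alexandrov--Fenchel inequality gives $q(s,e)^2-q(s,s)q(e,e)\geq0$ for
$s\geq0$. The left hand side does not change when a multiple of $e$ is added to
$s$, so the inequality holds for all $s\in\R^4$. Thus, $q(s,s)\leq0$ on the
hyperplane $q(s,e)=0$. This remains true if we replace the diagonal entries of
$q$ by zeros. The resulting matrix has three non-positive eigenvalues and trace
zero, so its determinant is at most zero. With $a=p_{12}p_{34}$,
$b=p_{13}p_{24}$ and $c=p_{14}p_{23}$, this determinant equals
\[
 (a-b-c)(a+b+c)(a-b+c)(a+b-c).
\]
It would be positive if $a>b+c$. This proves (iii).

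\medskip
For (ii), let $g_x(v)=\sum_\sigma|\det(\sigma,v)|\cdot\one\{x\in\pos(\sigma,v)\}$,
where $\sigma$ runs through $U_1\times\ldots\times U_{d-1}$. By (i), for a
balanced system $V$ and generic $x$,
\[
 M(U_1,\ldots,U_{d-1},V)=\sum_{v\in V}g_x(v),
 \qquad\text{and in particular,}\qquad N(y)=g_x(y)+g_x(-y).
\]
Let $v\in V$. For all large $t$, the point $x+tv$ is also generic, and
$g_{x+tv}(-v)=0$. Hence,
\[
 N(v)=g_{x+tv}(v)\leq M(U_1,\ldots,U_{d-1},V).
\]
Given any vectors $y_1,\ldots,y_m$ with sum $y$, apply this to the system
$(y_1,\ldots,y_m,-y)$ and its last entry. Cancelling $g_x(-y)$, we get
\begin{equation}\label{eq:subadd}
 g_x(y)\leq g_x(y_1)+\ldots+g_x(y_m)\qquad\text{for almost all }x.
\end{equation}
It follows that $N$ is subadditive. As $N(ty)=|t|N(y)$, it is a seminorm. If $y$
is the sum of some entries of a balanced system $V$, then $-y$ is the sum of the
others, and \eqref{eq:subadd} gives $N(y)\leq M(U_1,\ldots,U_{d-1},V)$. Since
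$Z(V)$ is the convex hull of such sums, (ii) follows.

\section{Proofs of Corollaries~\ref{cor:diam} and~\ref{cor:steinitz}}

In this section, $C$ is the constant of Theorem~\ref{thm:main}.

For Corollary~\ref{cor:diam}, let $\delta=1/(2Cd^7)$, and suppose that each
$\cap\FF_l$ is empty or has diameter less than $\delta$. In every rainbow
intersection, mark two points at distance at least $1/2$, and replace each set by
the convex hull of the marked points in it. Now the sets are compact, and all
rainbow intersections have diameter at least $1/2$. From here on, we only
enlarge the sets.

If $\cap\FF_l$ is empty, then replace the members of $\FF_l$ by slightly larger
strictly convex bodies that still have no common point. Next, add $t\B$ to each
of them, with the least $t$ for which they do have a common point. The new
intersection has no interior point by the minimality of $t$, so by strict
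convexity, it is a single point. Finally, add $\varepsilon\B$ to all sets of all
families. For small $\varepsilon>0$, each $\cap\FF_l$ is a convex body of
diameter less than $\delta$. By Theorem~\ref{thm:main}, some rainbow
intersection has diameter less than $Cd^7\delta=1/2$, a contradiction.

For Corollary~\ref{cor:steinitz}, pass to finite subsets of the sets $X_l$ whose
convex hulls contain $\frac12\B$, and let $\FF_l$ consist of the polars of the
points of the $l$th subset. Then $\cap\FF_l$ is a convex body in $2\B$. By
Theorem~\ref{thm:main}, there are $x_l\in X_l$ such that
$\{x_1,\ldots,x_{2d}\}^*$ has diameter at most $4Cd^7$. This set contains $o$,
so it lies in $4Cd^7\B$. As it is bounded, $\conv\{x_1,\ldots,x_{2d}\}$ contains
$o$, and is therefore its polar. Hence, this convex hull contains
$\frac1{4Cd^7}\B$.

\begin{rem}
Following \cite[Section~4]{DLRS17}, we also get a polynomial bound in the
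quantitative Tverberg theorem. Take $(2dm-1)(d+1)+1$ sets in $\R^d$, the convex
hull of each containing a translate of $\B$. Tverberg's theorem, applied to the
centers, splits the sets into $2dm$ groups such that one translate $z+\B$ is in
the convex hull of the union of each group. Apply Corollary~\ref{cor:steinitz}
to $m$ disjoint batches of $2d$ groups. We obtain $m$ point sets, which together
use at most one point from each original set, and whose convex hulls all contain
$z+\frac1{4Cd^7}\B$.
\end{rem}

\end{document}
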